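# A sharp criterion for the nonlinear stability of finite and infinite Schrödinger–Poisson crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komech and Kopylova proved the orbital stability of a finite Schrödinger–Poisson crystal with moving ions, under the Jellium and Wiener conditions on the ion density. We remove the Jellium condition and the restriction to finite size. We prove that the periodic ground state obeys a Lipschitz stability estimate for all times if and only if its dynamical matrix satisfies the phonon stability condition. The constants depend on the size of the crystal only through that condition. The theorem includes the infinite crystal, for which we also construct the global nonlinear dynamics. The stable densities form an open set and realize every periodic ionic background.

## 1. Introduction

Let $N\in\mathbb N\cup\{\infty\}$, $\Omega=\mathbb R^3/N\mathbb Z^3$ and $\Gamma=\mathbb Z^3/N\mathbb Z^3$. For $N=\infty$ this means $\Omega=\mathbb R^3$ and $\Gamma=\mathbb Z^3$. Functions on $\Omega$ and $\Gamma$ are identified with their lifts. We study the system

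$$
\begin{aligned}
&i\partial_t\psi=-\tfrac12\Delta\psi-\Phi\psi,\qquad -\Delta\Phi=\sigma_q-|\psi|^2,\qquad \sigma_q(x)=\sum_{n\in\mathbb Z^3}\sigma(x-n-q_n),\\
&M\dot q_n=p_n,\qquad \dot p_n=-\int_{\mathbb R^3}\nabla\Phi(x)\,\sigma(x-n-q_n)\,dx\qquad(n\in\Gamma).
\end{aligned}\tag{1}
$$

This is the model of [1]. The elementary charge $e$ has been scaled out by the substitution $(\psi,\Phi,\sigma,M)\to(e\psi,e\Phi,e\sigma,e^2M)$.

The ion density belongs to the class $\mathcal A$ of real functions $\sigma\in C^2(\mathbb R^3)$ with

$$\|\sigma\|_{\mathcal A}=\max_{|\alpha|\le2}\sup_x\langle x\rangle^6|\partial^\alpha\sigma(x)|<\infty,\qquad Z=\int\sigma>0 .$$

Every $C^2$ function on a torus is the periodization of a compactly supported one, so this covers all the densities of [1]. Note that $\sigma_0$ is the $\mathbb Z^3$-periodization of $\sigma$.

### Known results

Put $\Theta_N=\frac{2\pi}N\mathbb Z^3\setminus2\pi\mathbb Z^3$ and $\Theta_\infty=\mathbb R^3\setminus2\pi\mathbb Z^3$. The *Jellium condition* says that $\sigma_0$ is constant, that is, $\hat\sigma=0$ on $2\pi\mathbb Z^3\setminus0$. It has infinite codimension. The *Wiener condition* says that

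$$\Sigma(\theta)=\sum_{\xi\in\theta+2\pi\mathbb Z^3}|\hat\sigma(\xi)|^2\,\frac{\xi\otimes\xi}{|\xi|^2}>0\qquad(\theta\in\Theta_N).$$

Under both conditions, Komech and Kopylova proved orbital stability for each fixed finite $N$ [1, Theorem 4.7], and a fermionic analogue [2]. For $N=\infty$ they proved stability and dispersive decay of the *linearized* dynamics, again under Jellium and Wiener-type conditions [3, 4].

To my knowledge these results, surveyed in [5], are the best available. In both [1] and [5] the authors expect the two conditions to be necessary for positivity of the energy Hessian. They also remark that for $N=\infty$ orbital stability "seems impossible".

### What is new

1. We prove global well-posedness and nonlinear stability for the infinite crystal, and stability of finite crystals uniformly in $N$.
2. We do not assume the Jellium condition, and we show that it is not necessary.
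3. Our criterion is necessary and sufficient for a Lipschitz stability estimate. It determines the best Lipschitz constant up to a factor independent of $N$.

The obstacle for large $N$ is that the Hessian has no uniform spectral gap. We pass to coordinates that move with the lattice. There the energy involves only differences of the displacements, and in three dimensions its Taylor remainder is controlled by the degenerate Hessian.

Several ideas come from elsewhere. The phonon condition is the lattice stability hypothesis of the static theory of defects [6, 7]. Lagrangian coordinates are used for electronic structure in [8]. Spatial modulation is a standard tool for periodic waves; see [9] for a one-dimensional Hamiltonian case. Our phase space is modelled on the Gross–Pitaevskii energy space [10].

## 2. Results

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ or $\ell^s(\Gamma)$, and $\|\cdot\|=\|\cdot\|_2$. Averages are denoted by $f_\Omega$ and $q_\Gamma$, and are zero by convention if $N=\infty$.

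Let $\dot H^1=\{f\in L^6:\nabla f\in L^2,\ f_\Omega=0\}$. Let $\dot H^{-1}$ be the space of distributions $g$ for which

$$\|g\|_*=\sup\{|\langle g,f\rangle|: f\in C_c^\infty(\Omega),\ \|\nabla f\|\le1\}$$

is finite. On a torus this forces $g_\Omega=0$. The operator $G=(-\Delta)^{-1}:\dot H^{-1}\to\dot H^1$ is an isometry. Finally, put

$$Dq=(q_{n+e_j}-q_n)_{n\in\Gamma,\,j\le3},\qquad \omega(\theta)^2=\sum_j|e^{i\theta_j}-1|^2 .$$

**The ground state.** There is a unique $\mathbb Z^3$-periodic pair $u>0$, $\phi$ of class $C^3$ with

$$-\tfrac12\Delta u=\phi u,\qquad-\Delta\phi=\sigma_0-u^2\tag{2}$$

(see Lemma 4). Under the Jellium condition, $u=\sqrt Z$ and $\phi=0$. Define

$$H=-\tfrac12\Delta-\phi,\qquad U(b)=\int_{\mathbb R^3}\big(\phi(x+b)-\phi(x)\big)\sigma(x)\,dx,\qquad T=\nabla^2U(0).$$

**The phase space.** The space $\mathcal X_N$ consists of triples $X=(\psi,q,p)$ with $q,p\in\ell^2(\Gamma;\mathbb R^3)$ such that:

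- for $N<\infty$, $\psi\in H^1$ and $\|\psi\|^2=ZN^3$;
- for $N=\infty$, $\psi/u-1\in\dot H^1$ and $|\psi|^2-u^2\in L^2\cap\dot H^{-1}$.

The topology is given by the indicated norms. For $N=\infty$, every $\psi\in u+H^1\cap L^{6/5}$ is allowed. We solve the Poisson equation by

$$\Phi=\phi+V,\qquad V=G(\sigma_q-\sigma_0-|\psi|^2+u^2).$$

Another choice of the additive constant in $\Phi$ only multiplies $\psi$ by a time-dependent phase. The relative energy is

$$\mathcal E(X)=\tfrac12\|u\nabla(\psi/u)\|^2+\tfrac12\|\nabla V\|^2+\sum_{n\in\Gamma}U(q_n)+\frac{\|p\|^2}{2M}.\tag{3}$$

For $N<\infty$, let $\mathcal S=\{(e^{i\alpha}u(\cdot-b),\,q\equiv b,\,0):\alpha\in\mathbb R,\ b\in\mathbb R^3\}$ be the orbit of the ground state.

**Theorem 1.** *For every $\sigma\in\mathcal A$ and $X(0)\in\mathcal X_N$, system (1) has a unique mild solution $X\in C(\mathbb R;\mathcal X_N)$, and $\mathcal E$ is conserved.*

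For $N<\infty$ this is [1, Theorem 3.1], combined with Lemma 4 below. The case $N=\infty$ is new.

**The dynamical matrix.** Let $Sq=-\sum_nq_n\cdot\nabla\sigma(\cdot-n)$. For $\theta\in\Theta_\infty$ and $v\in\mathbb C^3$, let $S_\theta v$ be this sum with $q_n=e^{in\cdot\theta}v$. On $\theta$-quasiperiodic functions, with the $L^2$ product of the unit cell, both $-\Delta$ and $H$ are strictly positive. Define the Hermitian $3\times3$ matrix $\Lambda(\theta)$ and the number $\kappa_N$ by

$$\Lambda(\theta)=T+S_\theta^*\big(-\Delta+2uH^{-1}u\big)^{-1}S_\theta,\qquad \kappa_N=\inf_{\theta\in\Theta_N}\frac{\lambda_{\min}(\Lambda(\theta))}{\omega(\theta)^2}.\tag{4}$$

Here $\kappa_1=+\infty$. The matrix $\Lambda$ does not depend on $N$ and is continuous on $\Theta_\infty$. Hence $\kappa_\infty=\inf_{N<\infty}\kappa_N$.

**The distance.** Fix $0\le\zeta\in C_c^\infty(\mathbb R^3)$ with $\sum_n\zeta(\cdot-n)=1$, and put

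$$Q(x)=\sum_n\zeta(x-n)q_n,\qquad y(x)=x+Q(x).$$

There is $\varepsilon_0>0$, independent of $N$, such that $y$ is a diffeomorphism of $\Omega$ whenever $\|Dq\|<\varepsilon_0$ (Section 4). In that case set

$$d(X)^2=\Big\|\nabla\frac{\psi\circ y}{u}\Big\|^2+\big\||\psi|\circ y-u\big\|^2+\|\nabla(\Phi\circ y-\phi)\|^2+\|Dq\|^2+\|p\|^2 .$$

Otherwise set $d(X)=\infty$. For fixed finite $N$, and near $\mathcal S$, this is equivalent to the $H^1\times\ell^2\times\ell^2$ distance to $\mathcal S$ used in [1] (Lemma 5).

**Theorem 2 (main theorem).** *Let $\sigma\in\mathcal A$. There are a constant $C=C(\sigma,M)$ and, for each $\kappa\in(0,1]$, a number $\delta=\delta(\sigma,M,\kappa)>0$ such that the following hold for every $N\le\infty$.*

*(a) If $\kappa_N\ge\kappa$, then every solution with $d(X(0))\le\delta$ satisfies*
$$\sup_{t\in\mathbb R}d(X(t))\le C\kappa^{-1/2}\,d(X(0)).$$

*(b) Conversely, suppose that $\sup_{t\ge0}d(X(t))\le K\,d(X(0))$ for all solutions with $d(X(0))$ sufficiently small. Then $\kappa_N\ge(CK)^{-2}$.*

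*(c) If $N<\infty$ and $\kappa_N<0$, then $\mathcal S$ is orbitally unstable.*

Lemma 5 translates (a) into fixed coordinates. For example, let $N=\infty$ and $\kappa_\infty>0$. If

$$\varepsilon=\|\psi(0)-u\|_{H^1\cap L^{6/5}}+\|q(0)\|+\|p(0)\|$$

is small, then for all $t\in\mathbb R$

$$\|\psi(t)-u\|_6+\|\nabla(\psi(t)-u)\|_{L^2+L^6}+\|q(t)\|_6+\|Dq(t)\|+\|p(t)\|\le C\varepsilon .$$

**Theorem 3.**

*(a) Assume the Jellium condition. For $N<\infty$, $\kappa_N>0$ is equivalent to the Wiener condition. For $N=\infty$, it is equivalent to the Wiener condition together with the following one: for all unit vectors $v,\eta\in\mathbb R^3$ there is $k\in2\pi\mathbb Z^3$ with $(k\cdot v)(\eta\cdot\nabla\hat\sigma(k))\ne0$.*

*(b) The set $\mathcal U=\{\sigma\in\mathcal A:\kappa_\infty>0\}$ is open.*

*(c) Every $\mathbb Z^3$-periodic $C^2$ function with positive mean equals $\sigma_0$ for some compactly supported $\sigma\in\mathcal U$. The set $\mathcal U$ contains nonnegative $C_c^\infty$ densities that satisfy the Jellium condition, and others that violate it.*

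*(d) Every nonconstant $\mathbb Z^3$-periodic $C^2$ function with positive mean also equals $\sigma_0$ for some $\sigma\in\mathcal A$ with $\kappa_N<0$ for all large $N$.*

Theorems 2(a) and 3(a) contain the main theorem of [1]. When $\kappa_N=0$, or when $N=\infty$ and $\kappa_\infty<0$, we exclude a Lipschitz estimate but do not decide stability with a weaker modulus. We do not treat the fermionic model of [2].

## 3. Preliminaries and the Cauchy problem

Unless stated otherwise, constants and $o(\cdot)$ terms are uniform in $N$.

The Sobolev–Poincaré inequality is scale invariant. Together with duality and multilinear interpolation of lattice functions, it gives

$$\|f-f_\Omega\|_6\le C\|\nabla f\|,\qquad\|g-g_\Omega\|_*\le C\|g\|_{6/5},\qquad\|q-q_\Gamma\|_6\le C\|Dq\|.\tag{5}$$

Splitting into low and high frequencies gives

$$\|g\|\le C(\|g\|_{H^{-2}}+\|\nabla g\|_{H^{-1}}),\qquad\|\nabla\cdot j\|_*\le C(\|j\|_{H^{-1}}+\|\nabla\cdot j\|).\tag{6}$$

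Multiplication by $u^{\pm1}$ is bounded on $H^s$ for $|s|\le2$. So (6), applied to $a/u$, yields

$$\|a\|_{H^1}\le C(\|u\nabla(a/u)\|+\|ua\|_{H^{-2}}).\tag{7}$$

By Schur's test, $c\mapsto\sum_nc_n\langle\cdot-n\rangle^{-6}$ is bounded from $\ell^2$ to $L^2$. Hence $S:\ell^2\to L^2\cap\dot H^{-1}$ is bounded. Likewise $q\mapsto\sigma_q-\sigma_0$ is Lipschitz on bounded sets between these spaces, because along a path of displacements

$$\partial_t\sigma_q=-\nabla\cdot j_{\rm ion},\qquad j_{\rm ion}=\sum_n\dot q_n\,\sigma(\cdot-n-q_n).$$

**Lemma 4.** *System (2) has a unique periodic solution with $u>0$. The map $\sigma\mapsto(u,\phi)$ is continuous from $\mathcal A$ to $C^3\times C^3$. The function $U$ has bounded derivatives up to order three, and $\nabla U(0)=0$. For $N<\infty$,*

$$\mathcal E(X)=E(X)-E(u,0,0),\qquad\text{where}\quad E=\tfrac12\|\nabla\psi\|^2+\tfrac12\|\sigma_q-|\psi|^2\|_*^2+\frac{\|p\|^2}{2M}.$$

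*Proof.* As in [11], minimize $E(\cdot,0,0)$ for $N=1$ under the constraint $\|\psi\|^2=Z$. The direct method gives a minimizer $u\ge0$. It solves (2) once the Lagrange multiplier is absorbed in $\phi$. Elliptic regularity gives $u,\phi\in C^{3,1/2}$, and the strong maximum principle gives $u>0$.

For any positive periodic solution and $N<\infty$,

$$\int\big(\tfrac12|\nabla\psi|^2-\phi|\psi|^2\big)=\tfrac12\|u\nabla(\psi/u)\|^2,\qquad\int\phi\,(\sigma_q-\sigma_0)=\sum_{n\in\Gamma}U(q_n).\tag{8}$$

These identities also hold for $N=\infty$ if $\psi$ and $q$ have compact support. Expanding $\|\nabla(\phi+V)\|^2$ and using (8) gives the formula for $\mathcal E$. With $N=1$ and $q=0$, that formula shows that any positive solution is the unique positive minimizer.

Along a convergent sequence of densities, the minimizers are bounded in $H^1$, by comparison with constants. The identity $\int\phi u^2=\frac12\|\nabla u\|^2$ bounds the means of the potentials. So the pairs $(u,\phi)$ are bounded in $C^{3,1/2}$. Every limit is a nonnegative solution of mass $Z$, hence the unique positive one. This proves continuity.

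The derivative bounds on $U$ follow from $\phi\in C^3$. Finally, integrating over one cell,

$$\nabla U(0)=\int\sigma_0\nabla\phi=\int(u^2-\Delta\phi)\nabla\phi=-2\int\phi u\nabla u=\int\Delta u\,\nabla u=0.\qquad\square$$

Write $\psi=u(1+f)$ and $L=u^{-1}Hu=-\frac1{2u^2}\nabla\cdot u^2\nabla$. The operator $L$ is self-adjoint on $L^2(u^2dx)$, and $e^{-itL}$ preserves $\|u\nabla f\|$. For $N=\infty$ it therefore extends to a strongly continuous unitary group on $\dot H^1$ with this norm. A *mild solution* is a solution of

$$
\begin{aligned}
f(t)&=e^{-itL}f(0)+i\int_0^te^{-i(t-s)L}\,V(s)(1+f(s))\,ds,\\
M\dot q_n&=p_n,\qquad\dot p_n=-\nabla U(q_n)-\int_{\mathbb R^3}\nabla V(x)\,\sigma(x-n-q_n)\,dx .
\end{aligned}\tag{9}
$$

### Proof of Theorem 1 for $N=\infty$

*Local solutions.* Let $\mathcal Y$ be the space of real $V\in\dot H^1$ with $\nabla V\in H^1$. Then $G:L^2\cap\dot H^{-1}\to\mathcal Y$ is bounded, and $\|V\|_\infty+\|\nabla V\|_3\le C\|V\|_{\mathcal Y}$. Consequently

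$$\|\nabla(Vf)\|\le C\|V\|_{\mathcal Y}\|\nabla f\|.$$

Let $K_0$ bound the norms of the initial data. Prescribe $V$ in the ball of radius $K_1$ in $C([-\tau,\tau];\mathcal Y)$. For small $\tau=\tau(K_0,K_1)\le1$, Picard iteration solves (9) in $\dot H^1\times\ell^2\times\ell^2$. The solution is bounded by $C(K_0+1)$, and it depends on $V$ with Lipschitz constant $C(K_0,K_1)\tau$.

Put $\nu=|1+f|^2-1$ and $j=u^2\operatorname{Im}((1+\bar f)\nabla f)$. The maps $f\mapsto j$ and $f\mapsto\nabla\nu$ are Lipschitz on bounded sets from $\dot H^1$ to $L^2+L^{3/2}\subset H^{-1}$. Since $V$ is real and $f\in C(H^1_{\rm loc})\cap C^1(H^{-1}_{\rm loc})$, the continuity equation holds:

$$u^2\nu(t)=u^2\nu(0)-\nabla\cdot\int_0^tj\,ds.$$

Apply the first inequality of (6) to differences of $\nu$, and then the second to differences of $u^2\nu$. This shows that $u^2\nu\in C([-\tau,\tau];L^2\cap\dot H^{-1})$, with norm at most $C(K_0)$. It also shows that, for two prescribed potentials,

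$$\sup_t\|u^2(\nu-\nu')\|_{L^2\cap\dot H^{-1}}\le C(K_0)\sup_t\|\nabla(f-f')\|.$$

Choose $K_1=K_1(K_0)$ large and then $\tau$ small. The map $V\mapsto G(\sigma_q-\sigma_0-u^2\nu)$ is then a contraction of the ball. This gives local existence and uniqueness, on a time interval depending only on $K_0$.

*Conservation of energy.* The curve $e^{itL}f$ is $C^1$ in $\dot H^1$, so

$$\frac d{dt}\,\tfrac12\|u\nabla f\|^2=\operatorname{Re}\int u^2\nabla\bar f\cdot\nabla\big(iV(1+f)\big)=\int\nabla V\cdot j .$$

The last two terms of (3) have total derivative $-\int\nabla V\cdot j_{\rm ion}$. Moreover $\partial_t\nabla V$ is the projection of $j_{\rm ion}-j$ onto gradients. Thus $\nabla V\in C(H^1)\cap C^1(H^{-1})$, and

$$\frac d{dt}\,\tfrac12\|\nabla V\|^2=\int\nabla V\cdot(j_{\rm ion}-j).$$

The three contributions cancel.

*Global existence.* Since $|U(b)|\le C|b|^2$,

$$\|\nabla f\|^2+\|\nabla V\|^2+\|p\|^2\le C(|\mathcal E|+\|q\|^2).\tag{10}$$

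By Gronwall's lemma, these quantities and $\|q\|$ are bounded on bounded time intervals. So is $u^2\nu=\sigma_q-\sigma_0+\Delta V$ in $\dot H^{-1}$, and then in $L^2$ by (6). Hence the solution is global. $\square$

## 4. The energy in the moving frame

### 4.1 The change of variables

Put

$$h_n(x)=Q(x)-q_n,\qquad m(x)^2=\sum_{n\in\mathbb Z^3}\langle x-n\rangle^{-6}|h_n(x)|^2.$$

We have $h_n(x+n)=\sum_k\zeta(x-k)(q_{n+k}-q_n)$. As a function of $n\in\Gamma$, this has $\ell^2$ norm at most $C\langle x\rangle\|Dq\|$. Unfolding the sum gives, for any weight $\gamma\ge0$,

$$\int_\Omega\sum_{n\in\mathbb Z^3}\gamma(x-n)|h_n(x)|^2dx\le C\|Dq\|^2\int_{\mathbb R^3}\gamma(x)\langle x\rangle^2dx .\tag{11}$$

By (5), $|h_n|\le2\|q-q_\Gamma\|_\infty\le C\|Dq\|$. Also $\nabla^kQ=-\sum_n\nabla^k\zeta(\cdot-n)\,h_n$ for $k\ge1$. Therefore

$$\|m\|+\|m\|_\infty\le C\|Dq\|,\qquad|\nabla^kQ|\le C_k\,m\quad(k\ge1).\tag{12}$$

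Fix $\varepsilon_0$ so that $\|Dq\|<\varepsilon_0$ implies $|h_n|\le1$ and $|\nabla Q|\le\frac12$. Then $y$ is a uniformly bi-Lipschitz diffeomorphism.

On this open subset of $\ell^2$ we use two elementary facts. The first follows by approximation with test functions, and the second from Taylor's formula.

- The maps $(g,q)\mapsto g\circ y^{\pm1}$ are jointly continuous in $L^s$ for $s<\infty$, and in $H^1$.
- For periodic $g\in C^3$, the maps $q\mapsto g\circ y^{\pm1}-g$ are continuous into $H^1\cap W^{1,\infty}$. Their derivatives at $q=0$ are $\pm Q\cdot\nabla g$. Moreover $\|g\circ y-g\|_{W^{1,s}}\le C\|q\|_s$.

**Lemma 5.** *The function $d$ is finite and continuous on $\{X\in\mathcal X_N:\|Dq\|<\varepsilon_0\}$. On this set,*

$$d(X)\le C\big(\|\psi-u\|_{H^1}+\||\psi|^2-u^2\|_*+\|q\|+\|p\|\big).$$

*Conversely, there is $\alpha\in\mathbb R$, with $\alpha=0$ if $N=\infty$, such that $\tilde\psi=\psi-e^{i\alpha}u(\cdot-q_\Gamma)$ satisfies*

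$$\|\tilde\psi\|_6+\|\nabla\tilde\psi\|_{L^2+L^6}+\|q-q_\Gamma\|_6\le C\,d(X).$$

*For fixed $N<\infty$, $d$ is equivalent near $\mathcal S$ to the $H^1\times\ell^2\times\ell^2$ distance to $\mathcal S$.*

*Proof.* Let $z=(\psi\circ y)/u$. We have

$$z=\frac{u\circ y}u\,(1+f\circ y),\qquad|\psi|\circ y-u=(|\psi|-u)\circ y+(u\circ y-u),$$

and $\Phi\circ y-\phi=V\circ y+(\phi\circ y-\phi)$. The function $|\psi|-u=u(\sqrt{1+\nu}-1)$ depends continuously in $L^2$ on $\nu\in L^2$, because $|\sqrt{1+\nu}-1|\le|\nu|$. So the two facts above give finiteness and continuity of $d$. They also give the first inequality, since $\|\psi\circ y-u\|_{H^1}\le C(\|\psi-u\|_{H^1}+\|q\|)$.

On a torus, $d$ is invariant under phase changes and translations. So we may assume $q_\Gamma=0$, and then $\|q\|_6\le Cd$ by (5).

Let $c=z_\Omega$ if $N<\infty$, and $c=1$ if $N=\infty$. Then $\|z-c\|_6\le Cd$, and $\||z|-1\|_6\le C\||z|-1\|_{H^1}\le Cd$. Write $c=|c|e^{i\alpha}$. The pointwise bound $|c-e^{i\alpha}|\le|c-z|+||z|-1|$ gives $\|z-e^{i\alpha}\|_6\le Cd$. The second inequality now follows from

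$$\tilde\psi\circ y=u(z-e^{i\alpha})+e^{i\alpha}(u-u\circ y).$$

The last assertion follows from the two inequalities, the invariance of $d$, and the finiteness of the volume. $\square$

### 4.2 A uniform Taylor expansion

For real $w\in H^1$ and $q\in\ell^2$, define the Hessian form

$$B(w,q)=\|u\nabla(w/u)\|^2+\|Sq-2uw\|_*^2+\sum_{n\in\Gamma}q_n\cdot Tq_n\ \in(-\infty,\infty].$$

Let $a\in H^1$ be real, let $\|Dq\|<\varepsilon_0$, and put $\varepsilon=\|a\|_{H^1}+\|Dq\|$. Define

$$\psi=(u+a)\circ y^{-1},\qquad\chi=\phi\circ y^{-1}-\phi,\qquad g=\sigma_q-\sigma_0-\psi^2+u^2,$$

$$J=\det\nabla y,\qquad A=J(\nabla y)^{-1}(\nabla y)^{-\top},\qquad s=\sigma_q\circ y=\sum_n\sigma(\cdot-n+h_n),$$

and

$$\mathcal F(a,q)=\tfrac12\|u\nabla(\psi/u)\|^2+\sum_{n\in\Gamma}U(q_n)+\int g\chi-\tfrac12\|\nabla\chi\|^2,$$

$$r(a,q)=J\,(g+\Delta\chi)\circ y=J\big(s-(u+a)^2\big)+\nabla\cdot(A\nabla\phi).$$

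No neutrality is needed for these definitions, and $\mathcal F$ is continuous in $(a,q)\in H^1\times\ell^2$.

If $(\psi,q,0)\in\mathcal X_N$, then $W=\Phi\circ y-\phi=(V-\chi)\circ y$ solves $-\nabla\cdot(A\nabla W)=r$. Expanding $\|\nabla(V-\chi)\|^2$ gives the exact identity

$$\mathcal E(\psi,q,0)=\mathcal F(a,q)+\tfrac12\int A\nabla W\cdot\nabla W.\tag{13}$$

The last integral is the supremum of $\langle r,\varphi\rangle^2$ over real test functions with $\int A\nabla\varphi\cdot\nabla\varphi\le1$. Since $A=I+O(\|Dq\|)$ uniformly,

$$\int A\nabla W\cdot\nabla W=(1+O(\|Dq\|))\,\|r\|_*^2=(1+O(\|Dq\|))\,\|\nabla W\|^2 .\tag{14}$$

The next lemma is the key estimate. Its bounds do not involve $\|q\|$.

**Lemma 6.** *There are a quadratic form $\mathcal F_2(a,q)$ and a linear map $r_1(a,q)=-2ua+Rq$ with the following properties.*

1. *$\mathcal F=\mathcal F_2+o(\varepsilon^2)$ as $\varepsilon\to0$, and $\big|2\mathcal F_2-\|u\nabla(a/u)\|^2\big|\le C\varepsilon\|Dq\|$.*
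2. *$\|Rq\|_{H^1}\le C\|Dq\|$ and $\|r-r_1\|_{L^1\cap L^2}\le C\varepsilon^2$.*
3. *The form $\tilde B(a,q):=2\mathcal F_2(a,q)+\|r_1(a,q)\|_*^2$ equals $B(a-Q\cdot\nabla u,\,q)$.*

*Proof.* **Step 1: the charge density.** Write $s=\sigma_0+s_1+s_2+s_3$, where

$$s_1=\sum_nh_n\cdot\nabla\sigma(\cdot-n)=Q\cdot\nabla\sigma_0+Sq,\qquad s_2=\tfrac12\sum_nh_n\cdot\nabla^2\sigma(\cdot-n)h_n .$$

Then $|s_1|+|\nabla s_1|\le Cm$ and $|s_2|+|s_3|\le Cm^2$. Since $\nabla^2\sigma$ is uniformly continuous and $|h_n|\le C\varepsilon$,

$$|s_3|\le C\sum_n\min\{o(1),\langle x-n\rangle^{-6}\}\,|h_n|^2 .$$

By (11) and dominated convergence, $\|s_3\|_1=o(\varepsilon^2)$.

The coefficients $J$ and $A$ are smooth functions of $\nabla Q$. Their linear parts are $\nabla\cdot Q$ and $(\nabla\cdot Q)I-\nabla Q-\nabla Q^\top$. By (2), $r(0,0)=0$, and the linear part of $r$ is $r_1=-2ua+Rq$ with

$$Rq=s_1-\Delta Q\cdot\nabla\phi-2\nabla Q:\nabla^2\phi .\tag{15}$$

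By (12), $|Rq|+|\nabla Rq|\le Cm$ and $|r-r_1|\le C(m^2+a^2)$. This proves assertion 2.

**Step 2: a local formula for $\mathcal F$.** Assume first that $a$ and $q$ have compact support, which is automatic if $N<\infty$. By (2) and (8), $\mathcal F$ is the integral of

$$\tfrac12|\nabla\psi|^2-\tfrac12|\nabla(\phi+\chi)|^2+(\phi+\chi)(\sigma_q-\psi^2)$$

minus the same density at $(a,q)=(0,0)$. We change variables by $y$ in the first density. For $N=\infty$ we do this on large balls, outside which $y$ is the identity. The result is $\mathcal F=\int(F(a,q)-F(0,0))$, where

$$F(a,q)=\tfrac12A\nabla(u+a)\cdot\nabla(u+a)-\tfrac12A\nabla\phi\cdot\nabla\phi+\phi J\big(s-(u+a)^2\big).$$

Expand $F(a,q)-F(0,0)=F_1+F_2+F_3$, with $F_1$ linear and $F_2$ quadratic in $(a,q)$. Since $F$ is a polynomial of degree two in $(a,\nabla a)$,

$$\big|F_2-\tfrac12|\nabla a|^2+\phi a^2\big|\le Cm\,(m+|a|+|\nabla a|),$$

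$$|F_3|\le Cm\,(m^2+a^2+|\nabla a|^2)+C|s_3| .$$

Set $\mathcal F_2=\int F_2$. The second estimate in assertion 1 follows from (8) and (12). We also get $\|F_3\|_1=o(\varepsilon^2)$.

**Step 3: identification of the terms.** Replace $(a,q)$ by $(ta,tq)$ and let $t\to0$. Then

$$\frac{\psi-u}t\to w:=a-Q\cdot\nabla u,\qquad\frac\chi t\to\chi_1:=-Q\cdot\nabla\phi\qquad\text{in }H^1,$$

and $g/t\to g_1:=Sq-2uw$ in $L^2$. By the definition of $\mathcal F$, the quotient $\mathcal F(ta,tq)/t^2$ converges. Comparing with Step 2 gives $\int F_1=0$ and

$$2\mathcal F_2=\|u\nabla(w/u)\|^2+\sum_nq_n\cdot Tq_n+2\int g_1\chi_1-\|\nabla\chi_1\|^2 .\tag{16}$$

Thus assertion 1 and (16) hold for compactly supported $(a,q)$. They extend to all $(a,q)$ by continuity in $H^1\times\ell^2$.

Finally, (15) and $\sigma_0=u^2-\Delta\phi$ give $r_1=g_1+\Delta\chi_1$. Hence

$$\|r_1\|_*^2=\|g_1\|_*^2-2\int g_1\chi_1+\|\nabla\chi_1\|^2,$$

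where the two sides are finite or infinite together. Adding (16) proves assertion 3. $\square$

## 5. Stability: proof of Theorem 2(a)

**Step 1: the meaning of $\kappa_N$.** The form $B$ is invariant under lattice translations, so the Bloch transform decomposes it into fibres. In the fibre $\theta\in\Theta_N$, with ionic amplitude $v$, the minimizer in $w$ solves

$$Hw=uV,\qquad-\Delta V=S_\theta v-2uw.$$

The minimum is $\bar v\cdot Tv+\langle S_\theta v,V\rangle=\bar v\cdot\Lambda(\theta)v$.

For $N<\infty$ there is also the fibre $\theta=0$, in which $q$ is constant. There Lemma 6 gives $\tilde B=\|u\nabla(a/u)\|^2+\|2ua\|_*^2$, whose minimum is zero and is attained at $a=0$.

Thus $\min_wB(w,q)=\langle q,\Lambda_0q\rangle$, where $\Lambda_0$ is the Fourier multiplier with symbol $\Lambda(\theta)$, extended by zero at $\theta=0$. In particular,

$$\kappa_N\ge\kappa\quad\Longleftrightarrow\quad\tilde B(a,q)\ge\kappa\|Dq\|^2\ \text{ for all }(a,q).\tag{17}$$

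**Step 2: coercivity of the Hessian.** Put

$$P(a,q)=\|u\nabla(a/u)\|^2+\|r_1(a,q)\|_*^2,\qquad[a,q]^2=\|a\|_{H^1}^2+\|r_1(a,q)\|_*^2+\|Dq\|^2 .$$

Since $2ua=Rq-r_1$, inequality (7) gives

$$\|a\|_{H^1}\le C(P^{1/2}+\|Dq\|).\tag{18}$$

When $P$ is finite, Lemma 6 therefore gives $|\tilde B-P|\le\frac12P+C\|Dq\|^2$. Hence $[a,q]^2\le C(\tilde B+C\|Dq\|^2)$. If $\kappa_N\ge\kappa$ with $0<\kappa\le1$, then (17) yields

$$c\kappa\,[a,q]^2\le\tilde B(a,q)\le C\,[a,q]^2 .\tag{19}$$

**Step 3: the phase.** Let $X\in\mathcal X_N$ with $d=d(X)$ small. Put

$$z=\frac{\psi\circ y}u,\qquad a=|\psi|\circ y-u=u(|z|-1).$$

For a complex function $\varphi$, let $\gamma_\varphi=\operatorname{Im}(\bar\varphi\nabla\varphi)/|\varphi|$, with value zero where $\varphi=0$. Then $|\nabla\varphi|^2=|\nabla|\varphi||^2+|\gamma_\varphi|^2$ almost everywhere. The state $(|\psi|,q,0)$ lies in $\mathcal X_N$ and has the same potential as $X$. So

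$$2\mathcal E(X)=2\mathcal E(|\psi|,q,0)+\|\gamma_\psi\|^2+\|p\|^2/M .\tag{20}$$

We have $u\gamma_z=(\nabla y)^\top\gamma_\psi\circ y$. Together with (14), and with $r=r(a,q)$, this gives

$$d^2\asymp\|a\|_{H^1}^2+\|r\|_*^2+\|Dq\|^2+\|\gamma_\psi\|^2+\|p\|^2 .\tag{21}$$

**Step 4: the charge constraint.** Let $r_2=r-r_1(a,q)$. Let $c_0=(r_2)_\Omega$, which is zero if $N=\infty$, and put $a'=a-c_0/(2u)$. Then $r_1(a',q)=r-(r_2-c_0)$. By (5) and Lemma 6,

$$\|a'-a\|_{H^1}\le C\|c_0\|_{L^2(\Omega)}\le C\|r_2\|\le Cd^2,$$

$$\|r_1(a',q)-r\|_*\le C\|r_2\|_{6/5}\le Cd^2 .$$

Now (13), (14), (20) and Lemma 6 give

$$2\mathcal E(X)=\tilde B(a',q)+\|\gamma_\psi\|^2+\|p\|^2/M+o(d^2).$$

Likewise (21) gives $d^2\asymp[a',q]^2+\|\gamma_\psi\|^2+\|p\|^2$. By (19), there is $\delta_1=\delta_1(\sigma,M,\kappa)\in(0,\varepsilon_0)$ such that

$$c\kappa\,d(X)^2\le\mathcal E(X)\le C\,d(X)^2\qquad\text{whenever }d(X)\le\delta_1 .\tag{22}$$

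**Step 5: conclusion.** As long as $d(X(t))\le\delta_1$, conservation of $\mathcal E$ and (22) give

$$d(X(t))\le\Big(\frac C{c\kappa}\Big)^{1/2}d(X(0)).$$

Choose $\delta<\delta_1$ so that the right side is at most $\delta_1/2$ whenever $d(X(0))\le\delta$. By the continuity in Lemma 5, $d(X(t))$ then never reaches $\delta_1$. $\square$

## 6. Necessity and instability

We use a family of forms depending on a growth rate, as in the variational approach to hydrodynamic instability (see for example [12]).

Let $\mathcal W=\{w\in H^1\text{ real}:uw\in\dot H^{-1}\}$. By (7), it is a Hilbert space with squared norm $\|u\nabla(w/u)\|^2+\|uw\|_*^2$. For $w\in\mathcal W$, let $\beta_w\in\dot H^1$ solve $L\beta_w=w/u$. Then $\|u\nabla\beta_w\|\le C\|uw\|_*$.

For $\lambda\ge0$, define a bounded self-adjoint operator $\Lambda_\lambda$ on $\ell^2$ by

$$\langle q,\Lambda_\lambda q\rangle=\min_{w\in\mathcal W}\Big\{B(w,q)+\lambda^2\|u\nabla\beta_w\|^2+M\lambda^2\|q\|^2\Big\}.$$

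It commutes with lattice translations. Put $V=G(Sq-2uw)$. The unique minimizer $w$ is characterized by

$$\int u^2\nabla(w/u)\cdot\nabla(w'/u)=2\langle uw',V-\lambda^2\beta_w\rangle\qquad\text{for all }w'\in\mathcal W.\tag{23}$$

At the minimizer,

$$\Lambda_\lambda q=M\lambda^2q+Tq+S^*V,\qquad(S^*V)_n=\int_{\mathbb R^3}\nabla V\,\sigma(\cdot-n).$$

Comparison with $w=0$ shows that the minimizer satisfies $\|Sq-2uw\|_*\le\|Sq\|_*$. Hence $\|u\nabla\beta_w\|\le C\|q\|$. Using the minimizer for one parameter as a competitor for another, we obtain

$$M(\lambda^2-\mu^2)\le\Lambda_\lambda-\Lambda_\mu\le M_*(\lambda^2-\mu^2)\qquad(0\le\mu\le\lambda),\tag{24}$$

with $M_*$ independent of $N$.

### Proof of Theorem 2(b)

Fix $p^0\in\ell^2$ and $\lambda>0$. Consider the solutions with initial data $(u,0,\varepsilon p^0)$, for which $d(X(0))=\varepsilon\|p^0\|$. In the limiting argument below, constants may depend on $N$, $K$ and $p^0$.

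By hypothesis, $\|Dq(t)\|$ and $\|p(t)\|$ are at most $K\varepsilon\|p^0\|$ for small $\varepsilon$ and all $t\ge0$. With (10), this gives

$$\|q\|+\|\nabla f\|+\|\nabla V\|\le C\varepsilon(1+t).$$

If $N<\infty$, the equation $\partial_tf=-i(L-V)f+iV$ also gives $\|uf(t)\|\le\int_0^t\|uV\|\,ds$. So in all cases $\|f\|_6+\|V\|_6\le C\varepsilon(1+t)^2$.

The nonlinear terms $Vf$, $u^2|f|^2$ and $\sigma_q-\sigma_0-Sq$ are therefore $O(\varepsilon^2(1+t)^4)$ in $L^1_{\rm loc}$. The same bound holds for each component of $\dot p+Tq+S^*V$.

Apply $\varepsilon^{-1}\int_0^\infty e^{-\lambda t}(\cdot)\,dt$ to $(f,V,q)$, and take a weak limit along a sequence $\varepsilon\to0$. Denote the limit by $(w/u+i\beta,\,V,\,q)$, with $w$ and $\beta$ real. It satisfies

$$
\begin{gathered}
L\beta=\lambda w/u,\qquad L(w/u)=V-\lambda\beta,\qquad-\Delta V=Sq-2uw,\\
M\lambda^2q+Tq+S^*V=p^0,
\end{gathered}\tag{25}
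$$

and $\|Dq\|\le K\|p^0\|/\lambda$.

The third equation and (7) give $w\in\mathcal W$. The first gives $\beta=\lambda\beta_w$, up to a constant if $N<\infty$. The function $V-\lambda\beta=L(w/u)$ lies in $H^{-1}$ and has its gradient in $L^2$, so it lies in $H^1$ by (6). We may therefore test the second equation with $2uw'$, which gives (23). Hence $\Lambda_\lambda q=p^0$.

So $\Lambda_\lambda$ is surjective for every $\lambda>0$. Being self-adjoint, it is invertible, and

$$\|Dq\|\le\frac K\lambda\,\|\Lambda_\lambda q\|\qquad\text{for all }q\in\ell^2.$$

By (24), $\Lambda_\lambda$ is norm continuous in $\lambda$ and positive for large $\lambda$. Since it is always invertible, it is positive for every $\lambda>0$. It commutes with $D^*D$, so $\Lambda_\lambda\ge(\lambda/K)(D^*D)^{1/2}$.

Using (24) with $\mu=0$, and the continuity of the symbol, we conclude that

$$\Lambda(\theta)\ge\frac{\lambda\,\omega(\theta)}K-M_*\lambda^2\qquad(\theta\in\Theta_N,\ \lambda>0).$$

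The choice $\lambda=\omega(\theta)/(2KM_*)$ gives $\kappa_N\ge1/(4M_*K^2)$. $\square$

### Proof of Theorem 2(c)

Now $\Lambda_0$ is a finite matrix with a negative eigenvalue. By (24), there are $\lambda>0$ and $q\ne0$ with $\Lambda_\lambda q=0$. Let $w$ be the corresponding minimizer. By (23), the function $L(w/u)-V+\lambda^2\beta_w$ is constant. So (25) holds with $p^0=0$ and $\beta=\lambda\beta_w+\text{const}$. This means that

$$e^{\lambda t}\,(w/u+i\beta,\ q,\ M\lambda q)$$

solves the linearized system.

We pass to nonlinear instability by a standard argument (compare [13]). Extend $G$ by zero on constants. Write (9) for $Y=(f,q,p)$, in the real Hilbert space $H^1\times\ell^2\times\ell^2$, as

$$\dot Y=\mathsf AY+\mathsf N(Y),\qquad\|\mathsf N(Y)-\mathsf N(Y')\|\le C(\|Y\|+\|Y'\|)\|Y-Y'\|\quad\text{near }0 .$$

Here constants may depend on $N$, and $\mathsf N(0)=0$.

The operator $\mathsf A$ is a compact perturbation of $\operatorname{diag}(-iL,0,0)$, which generates a bounded group. By Duhamel's formula, the essential spectral radius of $e^{\mathsf A}$ is at most $1$. Its spectral radius $e^\mu\ge e^\lambda$ is therefore attained at an eigenvalue of finite multiplicity of the complexification. The corresponding eigenspace is invariant under the group, so it contains an eigenvector of $\mathsf A$.

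Hence there is a real solution $Y_0$ of $\dot Y_0=\mathsf AY_0$ with $Y_0(0)\ne0$ and $\|Y_0(t)\|\le e^{\mu t}$. Moreover $\|e^{t\mathsf A}\|\le Ce^{3\mu t/2}$ for $t\ge0$. For small $\eta>0$, the equation

$$Y(t)=\eta Y_0(t)+\int_{-\infty}^te^{(t-s)\mathsf A}\,\mathsf N(Y(s))\,ds\qquad(t\le0)$$

is solved by contraction in the set $\{\|Y(t)\|\le2\eta e^{\mu t}\}$. Its solution has $Y(0)=\eta Y_0(0)+O(\eta^2)\ne0$.

The corresponding trajectory $X(t)$ tends to $(u,0,0)$ as $t\to-\infty$. By conservation of charge it lies in $\mathcal X_N$. It is nonconstant, while $\mathcal S$ consists of equilibria, so $X(0)\notin\mathcal S$. Thus the data $X(-t)$ approach $\mathcal S$ as $t\to\infty$, and their trajectories all reach a fixed positive distance from $\mathcal S$. $\square$

## 7. Which crystals are stable: proof of Theorem 3

**(a)** Under the Jellium condition, $u=\sqrt Z$, $H=-\frac12\Delta$ and $T=0$. So (4) becomes

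$$\Lambda(\theta)=\sum_{\xi\in\theta+2\pi\mathbb Z^3}\frac{|\xi|^2\,|\hat\sigma(\xi)|^2}{|\xi|^4+4Z}\ \xi\otimes\xi .$$

This nonnegative matrix has the same kernel as $\Sigma(\theta)$, which settles the case $N<\infty$.

We have $|\nabla\hat\sigma(\xi)|\le C\langle\xi\rangle^{-2}$, and $\hat\sigma$ vanishes on $2\pi\mathbb Z^3\setminus0$. By dominated convergence, uniformly in unit vectors $\eta$,

$$\lim_{t\to0}t^{-2}\Lambda(t\eta)=\sum_{k\in2\pi\mathbb Z^3\setminus0}\frac{|k|^2\,|\eta\cdot\nabla\hat\sigma(k)|^2}{|k|^4+4Z}\ k\otimes k .$$

The additional condition in (a) says exactly that this limit is positive definite for every $\eta$. The case $N=\infty$ follows by compactness.

**(b)** Take $N=\infty$ and $\sigma\in\mathcal U$, and let $\sigma'\to\sigma$ in $\mathcal A$. Primes denote the objects associated with $\sigma'$. By Lemma 4 and the explicit expressions in the proof of Lemma 6,

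$$|\mathcal F_2'(a,q)-\mathcal F_2(a,q)|\le o(1)\,(\|a\|_{H^1}+\|Dq\|)^2,\qquad\|(R'-R)q\|_{H^1}\le o(1)\,\|Dq\| .$$

Given $(a',q)$, define $a$ by $2ua=2u'a'+(R-R')q$. Then $r_1(a,q)=r_1'(a',q)$, so the two Coulomb terms agree exactly. Also $\|a-a'\|_{H^1}\le o(1)(\|a\|_{H^1}+\|Dq\|)$. By (19), for $\sigma'$ close to $\sigma$,

$$\tilde B'(a',q)\ge\tilde B(a,q)-o(1)\,(\|a\|_{H^1}+\|Dq\|)^2\ge c\|Dq\|^2 .$$

By (17), $\sigma'\in\mathcal U$.

**(c)** Take $N=\infty$ and any compactly supported $\sigma\in\mathcal A$. We construct $\tau\in C_c^\infty$, supported in $[-1,1]^3$ and with zero periodization, such that:

- $\sigma+t\tau\in\mathcal U$ for all large $t$;
- $\sigma+t\tau\in\mathcal U$ for all $t>0$, if $\sigma$ satisfies the Jellium condition.

Choose disjoint balls $O_1,O_2,O_3$ in $(0,1)^3$. Let $E_j\subset L^2(O_j)$ be spanned by the restrictions of $u^2$ and of all the functions $\partial_k\sigma(\cdot-n)$. This space is finite dimensional.

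There is $\eta_j\in C_c^\infty(O_j)$ whose three partial derivatives are linearly independent modulo $E_j$. Otherwise, $\dim E_j+1$ nonzero bumps with disjoint supports would each have a nonzero directional derivative in $E_j$, which is impossible.

By linear algebra, there is $\varphi_j\in C_c^\infty(O_j;\mathbb R^3)$ whose components are orthogonal to $E_j$ and satisfy $\int\varphi_{j,k}\,\partial_l\eta_j=\delta_{kl}$. Put

$$\tau=\sum_j\big(\eta_j-\eta_j(\cdot+e_j)\big),\qquad\varphi=\sum_{j,n}(q_{n+e_j}-q_n)\cdot\varphi_j(\cdot-n).$$

The operator $S$ associated with $\tau$ is

$$S^\tau q=\sum_{j,n}(q_{n+e_j}-q_n)\cdot\nabla\eta_j(\cdot-n).$$

Consequently

$$\|\varphi\|_{H^1}\le C\|Dq\|,\qquad\int\varphi\,S^\tau q=\|Dq\|^2,\qquad\int\varphi\,Sq=0 .$$

Since $\int\varphi_ju^2=0$, Poincaré's inequality on the balls $O_j+n$ gives

$$\Big|\int\varphi\,ua\Big|\le C\|Dq\|\,\|\nabla(a/u)\|.$$

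Replacing $\sigma$ by $\sigma+t\tau$ does not change $u$ or $\phi$. It replaces $r_1$ by $-2ua+Rq+tS^\tau q$. Let $P_t$ and $\tilde B_t$ be the corresponding forms. Testing the new $r_1$ with $\varphi$ gives

$$t\|Dq\|^2\le CP_t^{1/2}\|Dq\|+\Big|\int\varphi\,Rq\Big|,\tag{26}$$

with $C$ independent of $t$.

In the Jellium case $Rq=Sq$ and $\tilde B_t=P_t$. So (26) gives $\tilde B_t\ge ct^2\|Dq\|^2$ for all $t>0$.

In general, the last term of (26) is at most $C\|Dq\|^2$. Hence $t\|Dq\|\le CP_t^{1/2}$ for large $t$. As in (18),

$$\|a\|_{H^1}\le C(P_t^{1/2}+t\|Dq\|)\le CP_t^{1/2}.$$

The density $F_2$ changes by $t\phi\,(s_2^\tau+s_1^\tau\,\nabla\cdot Q)$, where $s_1^\tau,s_2^\tau$ are formed from $\tau$. The integral of this change is $O(t\|Dq\|^2)$. Therefore, for large $t$ and whenever $P_t$ is finite,

$$\tilde B_t\ge P_t-C\|Dq\|\big(\|a\|_{H^1}+t\|Dq\|\big)\ge(1-C/t)P_t\ge ct^2\|Dq\|^2 .$$

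By (17), $\tau$ has both required properties.

Given a periodic $C^2$ function $\varrho$ with positive mean, apply this construction to $\sigma=\zeta\varrho$, for which $\sigma_0=\varrho$. This proves the first claim of (c).

For the second claim, start from a nonnegative Jellium density in $C_c^\infty$ that is positive on $[-1,1]^3$. For small $t>0$, the density $\sigma+t\tau$ is nonnegative, satisfies the Jellium condition and lies in $\mathcal U$. Now add a small nonnegative bump supported in $(0,1)^3$. This destroys the Jellium condition, and by (b) the density stays in $\mathcal U$.

**(d)** Let $\varrho$ be the given function, put $\mu=\zeta\varrho$, and let $\sigma=\frac12(\mu+\mu(\cdot-e_1))$. Then $\sigma_0=\varrho$. At $\theta=(\pi,0,0)$ we have $S_\theta=0$, so $\Lambda(\theta)=T$.

Apply Lemma 6 with $N=1$, $a=0$ and $q\equiv b$. It gives $B(-b\cdot\nabla u,\,b)=0$, that is,

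$$b\cdot Tb=-\|u\nabla(b\cdot\nabla\log u)\|^2-\|\nabla(b\cdot\nabla\phi)\|^2 .$$

If this vanished for every $b$, then $u$ and $\phi$ would be constant, and so would $\varrho=u^2-\Delta\phi$. Hence $T$ has a negative eigenvalue. By continuity of $\Lambda$, $\kappa_N<0$ for all large $N$. $\square$
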